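\documentclass[12pt]{amsart}

\usepackage{lmodern,amsmath,amssymb,mathtools,microtype}
\usepackage[a4paper,margin=23mm]{geometry}
\usepackage{xurl}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{External input}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\les}{\lessapprox}

\title[The cone square function from local smoothing]{The square function estimate for the cone in four dimensions from local smoothing alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that the critical local-smoothing estimate for the three-dimensional
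wave equation implies the $L^3$ reverse square function estimate for the light
cone in four dimensions. Temur derived the latter from local smoothing together
with a round-cone propagation theorem, and later from local smoothing together
with an auxiliary Monge--Amp\`ere energy. Neither addition is needed. The new
step is a Bessel inequality for the reciprocal of a weight that dominates its
plank averages. It follows from $\ell^2$ decoupling for the paraboloid in $\R^3$
and H\"older's inequality.
\end{abstract}
\maketitle

\section{Introduction}
Fix $0<r_1<r_2$ and $C_0\geq2$, and let
\[
 \Gamma=\{(\xi,\tau)\in\R^3\times\R:\tau=|\xi|,\quad r_1\leq|\xi|\leq r_2\}.
\]
Given $R\geq2$, let $\{\omega_\theta\}$ be a maximal $R^{-1/2}$-separated subset
of $S^2$. We cover a neighbourhood of $\Gamma$ by the sectors
\begin{equation}\label{sector}
 \theta=\left\{(\xi,\tau):r_1\leq|\xi|\leq r_2,\quad
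 \left|\frac\xi{|\xi|}-\omega_\theta\right|\leq C_0R^{-1/2},
 \quad|\tau-|\xi||\leq C_0R^{-1}\right\}.
\end{equation}

\begin{theorem}[Cone square function estimate]\label{main}
Assume the scalar local-smoothing estimate, External input~\ref{lsinput}.
Let $\varepsilon>0$. Then all Schwartz functions $f_\theta$ on $\R^4$ with
$\supp\widehat f_\theta\subset\theta$ satisfy
\begin{equation}\label{target}
 \left\|\sum_\theta f_\theta\right\|_{L^3(\R^4)}
 \leq CR^\varepsilon
 \left\|\left(\sum_\theta|f_\theta|^2\right)^{1/2}\right\|_{L^3(\R^4)},
\end{equation}
where $C$ depends only on $\varepsilon,C_0,r_1,r_2$.
\end{theorem}

This contains Theorem 1 of Temur \cite{T1}, which reaches the same conclusion
from local smoothing and two further assumptions. Nothing is required of the
$f_\theta$ beyond their Fourier supports. Enlarged planks are covered too:
within a fixed radial band, a fixed enlargement of a canonical plank lies in a
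sector \eqref{sector} with a larger $C_0$.

\subsection{History}
Square function estimates for the cone entered the study of Sogge's
local-smoothing problem \cite{Sogge} through the work of Mockenhaupt, Seeger, and
Sogge \cite{MSS}. Guth, Wang, and Zhang \cite{GWZ} settled the problem in $2+1$
dimensions by proving the sharp square function estimate in $\R^3$. In these
works local smoothing is the consequence. Here the implication runs the other way.

Critical local smoothing in $3+1$ dimensions is the main theorem of the September
2026 OpenAI manuscript \cite{OAI}. A different proof, valid in all dimensions,
appeared in an October 2026 OpenAI manuscript and is presented by X.~Wang in
\cite{Wang}. The two earlier proofs of \eqref{target} that we know both use the
internal structure of these arguments. In \cite{T1}, Temur uses the round-cone
propagation theorem of \cite{OAI}, with its hyperquadric tests, and a
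decomposition of wave packet arrays by capacity. In \cite{T2} he uses the
conserved current, the quaternionic Dirichlet problem, and the energy identity
of the October manuscript. That proof treats all dimensions and has only a
logarithmic loss, which we do not recover. Our proof uses local smoothing only
through its statement, so either proof of that statement will serve.

\subsection{The tools used in the proof}
Besides local smoothing we use two published results. One is the plate maximal
theorem of Di Plinio and Parissis \cite{DPP}, which is also used in \cite{T1}.
The other is the decoupling theorem of Bourgain and Demeter \cite{BD} for the
paraboloid in $\R^3$. This case now has an elementary proof; see Oliveira and
Ramos \cite{OR}.

Local smoothing bounds the cone multiplier and the plank maximal operator. By
the first bound and duality, it is enough to estimate the square function of a
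function $g$, with spectrum near the cone, by $g$ itself in $L^{3/2}$. By the
second, $|g|^{1/2}$ lies below a weight $W$ of comparable $L^3$ norm that
dominates its own plank averages. For such weights we prove that the pieces
$g_\lambda$ of $g$ satisfy
\[
 \sum_\lambda\int\frac{|g_\lambda|^2}{W}\leq C_\varepsilon R^\varepsilon\int\frac{|g|^2}{W}.
\]
The right integral is at most $\int|g|^{3/2}$, which is what duality requires.
If $W$ were constant on planks, the inequality would come from local
orthogonality. In fact $W$ may be large on a small part of a plank. An $L^4$
bound from decoupling prevents the energy from hiding in that part.

Several steps are borrowed. The plank maximal bound is obtained by Temur's
argument \cite[Section 4]{T1}. Lemma~\ref{wdec} is a version of the refined
decoupling of Guth, Iosevich, Ou, and Wang \cite{GIOW}; related weighted
formulations are in \cite{CIW,CLPY}. Shortening the cone so that it resembles a
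cylinder over a paraboloid is a device used in \cite{BD,GWZ}. The pointwise
inequality \eqref{cordoba} goes back to C\'ordoba \cite{Cor}, and the
construction of $W$ is Rubio de Francia's \cite{RdF}. What we believe to be new
is Proposition~\ref{bessel} and its use to reverse the classical implication.

\section{The cone and its planks}\label{geometry}
Write $X=(x,t)$, $\zeta=(\xi,\tau)$, and
$\widehat f(\zeta)=\int e^{-iX\cdot\zeta}f(X)\,dX$. Fix an integer $N\geq1$, to
be chosen in the last line of the proof, and put
\[
 K=\lfloor R^{1/(2N)}\rfloor,\qquad \delta=K^{-N}\asymp R^{-1/2}.
\]
Implied constants may depend on $N,C_0,r_1,r_2$. We write $A\les B$ if
$A\lesssim_\varepsilon R^\varepsilon B$ for every $\varepsilon>0$. We may take
$R$ large, since otherwise there are only $O(1)$ sectors.

\subsection{Null coordinates}\label{null}
Given $\rho_0\asymp1$, set
\[
 (\eta,\rho,\sigma)=\rho_0^{-1}\big((\xi_1,\xi_2),\ \tau+\xi_3,\ \tau-\xi_3\big),\qquad
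 (b,y,u)=\rho_0\Big((x_1,x_2),\ \frac{t+x_3}2,\ \frac{t-x_3}2\Big).
\]
Then $X\cdot\zeta=b\cdot\eta+y\rho+u\sigma$, and the cone is
$\sigma=|\eta|^2/\rho$. The generator through $(a,1,|a|^2)$ has spatial
direction $\omega(a)=(2a,1-|a|^2)/(1+|a|^2)$. The label $a$ always lies in a
fixed bounded subset of $\R^2$, on which this map is bi-Lipschitz. Put
\[
 \eta_a=\eta-\rho a,\qquad \sigma_a=\sigma-2a\cdot\eta+|a|^2\rho,\qquad
 L_a(b,y,u)=(b+2ua,\ y+a\cdot b+|a|^2u,\ u).
\]
Expanding gives
\begin{equation}\label{identities}
 X\cdot\zeta=L_aX\cdot(\eta_a,\rho,\sigma_a),\qquad
 \sigma_a-\frac{|\eta_a|^2}\rho=\sigma-\frac{|\eta|^2}\rho,\qquad
 L_aL_{a'}=L_{a+a'}.
\end{equation}
We work on a radially short piece of the thickened cone and on its sectors:
\[
 \Omega=\big\{|\eta|\lesssim1,\quad|\rho-1|\lesssim K^{-1},\quad
 \big|\sigma-|\eta|^2/\rho\big|\lesssim\delta^2\big\},\qquad
 \Omega_a=\Omega\cap\{|\eta_a|\lesssim\delta\}.
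\]

\subsection{Dual planks}
On $\Omega_a$ we have $|\sigma_a|\lesssim\delta^2$. The plank dual to $\Omega_a$
is therefore the unit ball of the norm
\[
 |X|_a=\delta|b'|+K^{-1}|y'|+\delta^2|u|,\qquad (b',y',u)=L_aX.
\]
Let $\varphi_a$ be the multiple of $(1+|X|_a)^{-5}$ with integral one. For
$w\geq0$, the triangle inequality for this norm gives
\begin{equation}\label{slow}
 (w*\varphi_a)(X+Z)\leq(1+|Z|_a)^5(w*\varphi_a)(X).
\end{equation}
A Schwartz function $g$ with $\supp\widehat g\subset\Omega_a$ is reproduced by a
Schwartz kernel adapted to the dual plank. Hence, by Cauchy--Schwarz,
\begin{equation}\label{locconst}
 |g(X)|^2\lesssim\int|g(X-Z)|^2(1+|Z|_a)^{-10}\varphi_a(Z)\,dZ.
\end{equation}
Finally, suppose that $s\geq\delta$ and $|a'-a|\lesssim s$. Since
$L_{a'}L_{-a}=L_{a'-a}$,
\begin{equation}\label{nesting}
 |L_{-a}(b,0,u)|_{a'}\lesssim\Big(\delta+\frac sK\Big)(|b|+s|u|).
\end{equation}
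The factor $1/K$ in \eqref{nesting} is the reason for shortening the cone.

\section{Preliminaries and external results}\label{preliminaries}
The first input is the hypothesis of Theorem~\ref{main}. The other two are
published theorems.

\begin{hypothesis}[Scalar local smoothing, {\cite[Theorem 1.1]{OAI}}]\label{lsinput}
For every $\varepsilon>0$,
\[
 \|e^{it|D|}g\|_{L^3(\R^3\times[1,2])}\leq C_\varepsilon\|(1-\Delta)^{\varepsilon/2}g\|_{L^3(\R^3)}.
\]
\end{hypothesis}

Fix a real radial $\chi\in C_c^\infty(\R^3\setminus\{0\})$ equal to one for
$r_1\leq|\xi|\leq r_2$ and near $S^2$, and let $U(t)=e^{it|D|}\chi(D)$. Then
\begin{equation}\label{LS}
 \int_{-T}^T\|U(t)g\|_3^3\,dt\lesssim_\varepsilon T^{1+\varepsilon}\|g\|_3^3,\qquad T\geq1.
\end{equation}
Indeed, rescaling the input gives this bound on $[T,2T]$, and conjugation gives
it on $[-2T,-T]$. For $|t|\leq1$ the kernel of $U(t)$ is bounded in $L^1$. Now
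sum over dyadic intervals.

\begin{hypothesis}[Plate maximal theorem, {\cite[Theorem C]{DPP}}]\label{dppinput}
For $0<r\leq\frac12$, the maximal operator of centred averages over all plates
of radius $1$ and thickness $r$ in $\R^3$ maps $L^2$ to $L^{2,\infty}$ with norm
$O((\log(2/r))^{1/2})$.
\end{hypothesis}

Dilating all the sets of a maximal operator by a common factor does not change
its norm. We may therefore replace the sets by comparable ones. We may also add
polynomial tails, since these are dominated by a geometric series of averages
over dyadic dilates. Let
$k_\omega(x)=R^{-1}(1+|x\cdot\omega|+R^{-1/2}|x|)^{-4}$. Interpolation with
$L^\infty$ gives $\|\sup_\omega w*k_\omega\|_3\les\|w\|_3$ for $w\geq0$. By
duality, finitely many functions $d_\omega\geq0$ satisfy
\begin{equation}\label{plates}
 \Big\|\sum_\omega d_\omega*k_\omega\Big\|_{3/2}\les\Big\|\sum_\omega d_\omega\Big\|_{3/2}.
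\end{equation}

\begin{hypothesis}[Decoupling, {\cite[Theorem 1.1]{BD}}; see also \cite{OR}]\label{decinput}
Let $H\geq1$. For $c\in H^{-1}\Z^2\cap[0,1]^2$, let $G_c$ be a Schwartz function
on $\R^3$ with Fourier support in
$\{(\eta,\sigma):|\eta-c|\leq CH^{-1},\ |\sigma-|\eta|^2|\leq CH^{-2}\}$. Then,
for every $\varepsilon>0$,
\[
 \Big\|\sum_cG_c\Big\|_4^4\lesssim_{\varepsilon,C}H^\varepsilon\Big(\sum_c\|G_c\|_4^2\Big)^2.
\]
\end{hypothesis}

\section{Two consequences of scalar local smoothing}\label{consequences}
Choose a real $\beta\in C_c^\infty(\R)$ equal to one on $[-C_0,C_0]$. Let $P$ be
the multiplier with symbol $\chi(\xi)\beta(R(\tau-|\xi|))$, which equals one on
every sector $\theta$.

\begin{lemma}[Cone multiplier]\label{multiplier}
We have $\|PG\|_{3/2}\les\|G\|_{3/2}$.
\end{lemma}

\begin{proof}
Write $\beta=\widehat\kappa$. Then
$PG(\cdot,t)=\int R^{-1}\kappa(t'/R)\,U(t')G(\cdot,t-t')\,dt'$. By H\"older's
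inequality, \eqref{LS}, and the rapid decay of $\kappa$,
\[
 \|PG\|_3^3\lesssim\iint R^{-1}|\kappa(t'/R)|\,\|U(t')G(\cdot,t)\|_3^3\,dt'\,dt\les\|G\|_3^3.
\]
Since $P$ is self-adjoint, the $L^{3/2}$ bound follows.
\end{proof}

\begin{lemma}[Plank maximal operator]\label{maximal}
For any finite set of labels, $Mw=\max_aw*\varphi_a$ satisfies
$\|Mw\|_3\les\|w\|_3$ for all $w\geq0$.
\end{lemma}

\begin{proof}
We first treat averages over the thin planks
\[
 T_\omega=\{(x,t):|t+x\cdot\omega|\leq1,\quad|x+t\omega|\leq R^{1/2},\quad|t|\leq R\},
 \qquad|T_\omega|\asymp R^2.
\]
Let $\widehat p_\omega$ be $R$ times a nonnegative bump adapted to
$|\xi\cdot\omega-1|\leq c$, $|\xi-(\xi\cdot\omega)\omega|\leq cR^{-1/2}$, where
$c$ is a small constant. Then $|p_\omega|^2\lesssim Rk_\omega$. On this support,
and for $(x,t)\in T_\omega$,
\[
 x\cdot\xi+t|\xi|-(t+x\cdot\omega)=(x+t\omega)\cdot(\xi-\omega)+t(|\xi|-\xi\cdot\omega)=O(c).
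\]
Thus $|U(t)p_\omega(x)|\gtrsim1$ on $T_\omega$.

By the Marcinkiewicz--Zygmund theorem, \eqref{LS} holds for functions with
values in a Hilbert space. Given $d_\omega\geq0$ on $\R^3$, apply it to
$x\mapsto(d_\omega(z)^{1/2}p_\omega(x-z))_{\omega,z}\in\ell^2_\omega L^2_z$.
Together with \eqref{plates}, this gives
\[
 \Big\|\sum_\omega d_\omega*|U(t)p_\omega|^2\Big\|_{L^{3/2}(\R^3\times[-R,R])}
 \les R^{2/3}\Big\|\sum_\omega d_\omega*|p_\omega|^2\Big\|_{3/2}
 \les R^{5/3}\Big\|\sum_\omega d_\omega\Big\|_{3/2}.
\]
Let $A_\omega w(X)$ be the average of $w$ over $X+T_\omega$. The lower bound on
$T_\omega$ and H\"older's inequality yield
\[
 \sum_\omega\int d_\omega(z)A_\omega w(z,0)\,dz
 \les R^{-2}R^{5/3}\|w\|_{L^3(\R^3\times[-R,R])}\Big\|\sum_\omega d_\omega\Big\|_{3/2}.
\]
By duality,
$\int\max_\omega A_\omega w(z,0)^3\,dz\les R^{-1}\int_{|t|\leq R}w^3$. Translate
in time and integrate to get $\|\max_\omega A_\omega w\|_3\les\|w\|_3$.

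Now let $\omega=\omega(a)$ and $(b',y',u)=L_aX$. Then
$|y'|\asymp|t+x\cdot\omega|$. The pair $(b',y')$ vanishes exactly on the line
$\R(-\omega,1)$, so $|b'|+|y'|\asymp|x+t\omega|$. Hence $T_\omega$ is comparable
to $\{\delta|b'|+|y'|+\delta^2|u|\leq1\}$. The unit ball of $|\cdot|_a$ arises
from this set by translating a distance $O(K)$ along the $y$-axis, a direction
that does not depend on $a$. Minkowski's inequality therefore bounds the maximal
operator of these balls. Adding tails as in Section~\ref{preliminaries} bounds $M$.
\end{proof}

\section{A weighted form of decoupling}\label{weighted}
\begin{lemma}\label{wdec}
Let $(a_\lambda)$ be a finite family of labels in $\delta\Z^2$, each repeated
$O(1)$ times. Let $g_\lambda$ be Schwartz functions with
$\supp\widehat g_\lambda\subset\Omega_{a_\lambda}$, and let $\alpha_\lambda$ be
positive functions with
$\alpha_\lambda(X+Z)\leq(1+|Z|_{a_\lambda})^{20}\alpha_\lambda(X)$. Then
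\[
 \int\frac{|\sum_\lambda g_\lambda|^4}{\sum_\lambda\alpha_\lambda}
 \les\sum_\lambda\int\frac{|g_\lambda|^4}{\alpha_\lambda}.
\]
\end{lemma}

\begin{proof}
For a sum of $n$ terms the inequality holds with constant $n^3$, by H\"older. We
call this the trivial bound. Let $H=\lceil R^\varepsilon\rceil$ with
$0<\varepsilon<1/(5N)$. We may assume that $H^2\leq K$. For a half-open $H$-adic
square $q\subset\R^2$ containing some label, let $g_q$ and $\alpha_q$ be the
sums of $g_\lambda$ and $\alpha_\lambda$ over $a_\lambda\in q$. Suppose that $q$
has side $s\in[H^2\delta,1]$, and let $q'$ run over its subsquares of side $s/H$
that contain a label. We claim that
\begin{equation}\label{decstep}
 \int\frac{|g_q|^4}{\alpha_q}\lesssim_\varepsilon H^\varepsilon\sum_{q'}\int\frac{|g_{q'}|^4}{\alpha_{q'}}.
\end{equation}

Let $a$ and $a'$ be the lower left corners of $q$ and $q'$. For
$z=(z',z_3)\in\R^2\times\R$ put $Z(z)=H^2L_{-a}(z'/s,0,z_3/s^2)$. By
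\eqref{identities}, $Z(z)\cdot\zeta=H^2z\cdot(\eta_a/s,\sigma_a/s^2)$. On the
Fourier support of $g_{q'}$,
\[
 \frac{\eta_a}s=\frac{a'-a}s+O(H^{-1}),\qquad
 \frac{\sigma_a}{s^2}-\Big|\frac{\eta_a}s\Big|^2
 =O\Big(\frac{\delta^2}{s^2}+\frac1K\Big)=O(H^{-2}).
\]
Fix a nonzero Schwartz function $\Psi$ on $\R^3$ with Fourier support in the
unit ball. For fixed $X$, the functions $G_{q'}(z)=\Psi(z)g_{q'}(X+Z(z))$
satisfy the hypothesis of External input~\ref{decinput} after a dilation by
$H^2$. That input and Cauchy--Schwarz give
\[
 \Big\|\sum_{q'}G_{q'}\Big\|_4^4
 \lesssim_\varepsilon H^\varepsilon\Big(\sum_{q'}\|G_{q'}\|_4^2\Big)^2
 \leq H^\varepsilon\alpha_q(X)\sum_{q'}\frac{\|G_{q'}\|_4^4}{\alpha_{q'}(X)}.
\]
Divide by $\alpha_q(X)$, integrate in $X$, and replace $X$ by $X-Z(z)$. By
\eqref{nesting}, $|Z(z)|_{a_\lambda}\lesssim|z|$ for all $a_\lambda\in q$. Hence
$\int|\Psi(z)|^4\alpha(X-Z(z))^{-1}\,dz\asymp\alpha(X)^{-1}$ for
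$\alpha=\alpha_q$ and for $\alpha=\alpha_{q'}$. This proves \eqref{decstep}.

Use the trivial bound to pass to the $O(1)$ unit squares. Then apply
\eqref{decstep} at most $1/\varepsilon$ times, until the side is less than
$H^2\delta$. Each square now contains $O(H^4)$ labels, and we use the trivial
bound again. The total constant is $O_\varepsilon(H^{13})$, and $\varepsilon$ is
arbitrarily small.
\end{proof}

\section{From weighted decoupling to a weighted Bessel inequality}\label{besselsection}
Throughout this section, $g$ is a nonzero Schwartz function with
$\supp\widehat g\subset\Omega$.

\subsection{A tree of frequency pieces}\label{tree}
Choose $\psi\in C_c^\infty(\R^2)$ with $\sum_{k\in\Z^2}\psi(\cdot-k)=1$. We split
$g$ in $N$ generations. The root has generation $0$, label $0$, and function
$g$. A node $\nu$ of generation $j<N$ has children $\nu k$, $k\in\Z^2$, given by
\[
 a_{\nu k}=a_\nu+rk,\qquad
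 \widehat g_{\nu k}=\psi(\eta_{a_\nu}/r-k)\,\widehat g_\nu,\qquad r=K^{-j-1}.
\]
Nodes with zero function are discarded. We claim that, in generation $j$,
\[
 |\eta_{a_\nu}|\lesssim K^{-j}\quad\text{on }\supp\widehat g_\nu,
\]
and that each point of $K^{-j}\Z^2$ labels $O(1)$ nodes. Suppose this holds for
$j$. Then only children with $|k|\lesssim K$ survive, and on their supports
\[
 \eta_{a_{\nu k}}=(\eta_{a_\nu}-rk)-(\rho-1)rk=O(r).
\]
The label of a child lies within $O(K^{-j})$ of that of its parent, so it
determines the parent, and hence the child, up to $O(1)$ choices. This proves
the claim by induction.

Nodes of generation $N$ are called leaves and are denoted by $\lambda$. We write
$\lambda\leq\nu$ if $\lambda$ equals or descends from $\nu$, and
$\varphi_\lambda=\varphi_{a_\lambda}$. For $\nu$ of generation $j$ we have
\[
 g_\nu=\sum_{\lambda\leq\nu}g_\lambda,\qquad
 \supp\widehat g_\lambda\subset\Omega_{a_\lambda},\qquad
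 |a_\lambda-a_\nu|\lesssim K^{-j}\quad(\lambda\leq\nu).
\]

\subsection{The Bessel inequality}
\begin{proposition}\label{bessel}
Let $W\in L^3(\R^4)$ be positive, with $W*\varphi_\lambda\les W$ uniformly over
the leaves. Then
\[
 \sum_\lambda\int\frac{|g_\lambda|^2}W\les\int\frac{|g|^2}W.
\]
\end{proposition}

\begin{proof}
Put $W_\lambda=W*\varphi_\lambda$ and $W_\nu=\max_{\lambda\leq\nu}W_\lambda$, so
that $W_\nu\les W$. Summing over the nodes of generation $j$, define
\[
 I_j=\sum_\nu\int\frac{|g_\nu|^2}W,\qquad
 J_j=\sum_\nu\int\frac{|g_\nu|^2}{W_\nu},\qquad E=J_N.
\]
By \eqref{slow}, $1/W_\lambda$ grows at most polynomially, so $0<E<\infty$. Also
$I_N\les E$. We shall prove
\begin{align}
 I_{j+1}&\les J_j&&(0\leq j<N),\label{first}\\
 J_j^3&\les I_jE^2&&(0\leq j\leq N).\label{second}
\end{align}
These suffice. By \eqref{second}, $E\les J_j$ implies $E\les I_j$. By
\eqref{first}, this in turn implies $E\les J_{j-1}$ when $j\geq1$. Starting from
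$E=J_N$, we reach $E\les I_0$ after a fixed number of steps. Thus $I_N\les I_0$,
as required.

\smallskip\noindent\emph{Proof of \eqref{first}.}
Fix $\nu$ of generation $j$. Put $r=K^{-j-1}$ and $Z(v)=L_{-a_\nu}(v/r,0,0)$ for
$v\in\R^2$. Then $Z(v)\cdot\zeta=v\cdot\eta_{a_\nu}/r$, so
\[
 g_{\nu k}(X)=(2\pi)^{-2}\int e^{-ik\cdot v}\,\widehat\psi(v)\,g_\nu(X+Z(v))\,dv.
\]
These are the Fourier coefficients of the periodization of
$v\mapsto\widehat\psi(v)g_\nu(X+Z(v))$. Parseval's identity, Cauchy--Schwarz,
and the decay of $\widehat\psi$ give
\begin{equation}\label{cordoba}
 \sum_k|g_{\nu k}(X)|^2\lesssim\int(1+|v|)^{-8}|g_\nu(X+Z(v))|^2\,dv.
\end{equation}
Since $r\geq\delta$, \eqref{nesting} with $s=K^{-j}$ gives
$|Z(v)|_{a_\lambda}\lesssim|v|$ for all $\lambda\leq\nu$. By \eqref{slow},
$W_\nu(X+Z(v))\lesssim(1+|v|)^5W_\nu(X)$. Dividing \eqref{cordoba} by $W_\nu(X)$
and integrating, we obtain
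\[
 \sum_k\int\frac{|g_{\nu k}|^2}W\les\sum_k\int\frac{|g_{\nu k}|^2}{W_\nu}
 \lesssim\int\frac{|g_\nu|^2}{W_\nu}.
\]
Summing over $\nu$ proves \eqref{first}.

\smallskip\noindent\emph{Proof of \eqref{second}.}
Define
\[
 \alpha_\lambda=W_\lambda^3\cdot\Big(\frac{|g_\lambda|^2}{W_\lambda^2}*\varphi_\lambda\Big),\qquad
 \alpha_\nu=\sum_{\lambda\leq\nu}\alpha_\lambda.
\]
By \eqref{slow}, the $\alpha_\lambda$ satisfy the hypothesis of
Lemma~\ref{wdec}. By \eqref{locconst} and \eqref{slow},
$|g_\lambda|^2W_\lambda^{-2}\lesssim(|g_\lambda|^2W_\lambda^{-2})*\varphi_\lambda$,
that is, $|g_\lambda|^2W_\lambda\lesssim\alpha_\lambda$. Applying
Lemma~\ref{wdec} to the leaves below each $\nu$ of generation $j$, we get
\[
 \sum_\nu\int\frac{|g_\nu|^4}{\alpha_\nu}
 \les\sum_\lambda\int\frac{|g_\lambda|^4}{\alpha_\lambda}
 \lesssim\sum_\lambda\int\frac{|g_\lambda|^2}{W_\lambda}=E.
\]
Since $W_\nu\geq W_\lambda$ for $\lambda\leq\nu$, and $\varphi_\lambda$ is even,
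\[
 \sum_\nu\int\frac{\alpha_\nu W}{W_\nu^3}
 \leq\sum_\lambda\int\Big(\frac{|g_\lambda|^2}{W_\lambda^2}*\varphi_\lambda\Big)W
 =\sum_\lambda\int\frac{|g_\lambda|^2}{W_\lambda^2}\,W_\lambda=E.
\]
Now \eqref{second} is H\"older's inequality in $(\nu,X)$, applied to the identity
\[
 \frac{|g_\nu|^2}{W_\nu}
 =\Big(\frac{|g_\nu|^2}W\Big)^{1/3}\Big(\frac{|g_\nu|^4}{\alpha_\nu}\Big)^{1/3}
 \Big(\frac{\alpha_\nu W}{W_\nu^3}\Big)^{1/3}.\qedhere
\]
\end{proof}

\section{Proof of the cone estimate}
Let $f=\sum_\theta f_\theta$ and $S=(\sum_\theta|f_\theta|^2)^{1/2}$. Take a
Schwartz function $G$ with $\|G\|_{3/2}\leq1$. Since $Pf=f$, we have
$\int f\overline G=\int f\,\overline{PG}$.

Split $PG$ by a fixed smooth partition of unity in $\xi$, so that $\xi_3\geq0$
on each part after a rotation. Split each part again by a smooth partition of
$\tau+\xi_3$ into intervals of length $O(1/K)$. This gives $O(K)$ pieces $g$.
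The cutoffs are convolutions with measures of mass $O(1)$, so
$\|g\|_{3/2}\les1$ by Lemma~\ref{multiplier}. Each piece has Fourier support in
$\Omega$, in the coordinates of Section~\ref{null} with $\rho_0$ the centre of
its interval.

Fix a nonzero piece $g$ and split it as in Section~\ref{tree}. Let $M$ be the
operator of Lemma~\ref{maximal} for the labels of the leaves, and let
$\Lambda\les1$ be its norm on $L^3$. The weight
\[
 W=\sum_{n\geq0}(2\Lambda)^{-n}M^n\big(|g|^{1/2}\big)
\]
is positive and satisfies
\[
 W\geq|g|^{1/2},\qquad \|W\|_3\leq2\|g\|_{3/2}^{1/2}\les1,\qquad MW\leq2\Lambda W.
\]
Proposition~\ref{bessel} therefore gives
\[
 \sum_\lambda\int\frac{|g_\lambda|^2}W\les\int\frac{|g|^2}W\leq\int|g|^{3/2}\les1.
\]
The integral $\int f_\theta\overline{g_\lambda}$ vanishes unless
$|\omega_\theta-\omega(a_\lambda)|\lesssim\delta$. This relation pairs each
sector with $O(1)$ leaves and each leaf with $O(1)$ sectors. By Cauchy--Schwarz
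and H\"older,
\[
 \Big|\int f\overline g\Big|
 \lesssim\Big(\int S^2W\Big)^{1/2}\Big(\sum_\lambda\int\frac{|g_\lambda|^2}W\Big)^{1/2}
 \les\|S\|_3\|W\|_3^{1/2}\les\|S\|_3.
\]
Summing over the $O(K)$ pieces and taking the supremum over $G$, we obtain
\[
 \|f\|_3\les K\|S\|_3\leq R^{1/(2N)}\|S\|_3.
\]
Choosing $N>1/\varepsilon$ proves Theorem~\ref{main}.\qed

\begin{remark}
In \cite{T1} the $L^3$ square function estimates for spheres, ellipsoids, and
elliptic paraboloids in $\R^3$ are deduced from \eqref{target} by slicing. They
too now depend only on External input~\ref{lsinput}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. (2) \textbf{182} (2015), 351--389.

\bibitem{CIW} A. Carbery, M. Iliopoulou, and H. Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type}, arXiv:2302.11877.

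\bibitem{CLPY} A. Carbery, Z. K. Li, Y. Pang, and P.-L. Yung, \emph{A weighted formulation of refined decoupling and inequalities of Mizohata--Takeuchi-type for the moment curve}, arXiv:2510.04345.

\bibitem{Cor} A. C\'ordoba, \emph{Some remarks on the Littlewood--Paley theory}, Rend. Circ. Mat. Palermo (2), Suppl. 1 (1981), 75--80.

\bibitem{DPP} F. Di Plinio and I. Parissis, \emph{Maximal subspace averages}, Adv. Math. \textbf{410} (2022); arXiv:2107.02109.

\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou, and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. \textbf{219} (2020), 779--830.

\bibitem{GWZ} L. Guth, H. Wang, and R. Zhang, \emph{A sharp square function estimate for the cone in $\R^3$}, Ann. of Math. (2) \textbf{192} (2020), 551--581.

\bibitem{MSS} G. Mockenhaupt, A. Seeger, and C. D. Sogge, \emph{Wave front sets, local smoothing and Bourgain's circular maximal theorem}, Ann. of Math. (2) \textbf{136} (1992), 207--218.

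\bibitem{OR} I. Oliveira and J. Ramos, \emph{An elementary proof of sharp $\ell^2$ decoupling for the paraboloid in $\R^3$}, arXiv:2612.38022.

\bibitem{OAI} OpenAI, \emph{Critical local smoothing for the three-dimensional wave equation}, preprint, September 24, 2026, \url{github.com/openai/math}.

\bibitem{RdF} J. L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. \textbf{106} (1984), 533--547.

\bibitem{Sogge} C. D. Sogge, \emph{Propagation of singularities and maximal functions in the plane}, Invent. Math. \textbf{104} (1991), 349--376.

\bibitem{T1} F. Temur, \emph{The square function estimate for the cone in four dimensions}, arXiv:2610.12681.

\bibitem{T2} F. Temur, \emph{The square function estimates for cones in arbitrary dimensions and elliptic quadrics}, arXiv:2611.07085.

\bibitem{Wang} X. Wang, \emph{OpenAI's proof of the local smoothing conjecture: A harmonic analytic perspective}, arXiv:2611.30274.
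\end{thebibliography}

\end{document}
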